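\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\setlist[itemize]{leftmargin=1.8em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\mathsf d}
\newcommand{\env}{\mathrm{env}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{The stability threshold for multiple gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the gravitational Euler--Poisson system with adiabatic exponent $\gamma>4/3$, we determine when $N$ Lane--Emden stars moving apart are stable. The configuration is Lyapunov stable for all later times, among finite-energy weak solutions without any symmetry, if for each pair of stars half of the squared relative speed exceeds the difference of the surface potentials. If the opposite strict inequality holds for one pair, then an arbitrarily small perturbation can move a fixed amount of mass from the lighter star to the heavier one, while conserving energy. The stability proof rests on a convex virial functional whose borders are re-optimized at each time. The same functional shows that every global solution has an asymptotic velocity distribution.
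\end{abstract}

\maketitle

\section{Introduction}

We study the long-time motion of a \textbf{self-gravitating gas} in $\R^3$. Its density $\rho\ge0$ and momentum $m$ obey the Euler--Poisson system
\begin{equation}\label{eq:EP}
\left\{\begin{aligned}
&\partial_t\rho+\dv m=0,\\
&\partial_t m+\dv\frac{m\otimes m}{\rho}+\nabla\rho^\gamma=-\rho\nabla\Phi,\qquad \Phi=-|x|^{-1}*\rho .
\end{aligned}\right.
\end{equation}
Throughout, $\gamma>4/3$. In this range there is a static star of every mass, and it is stable by a theorem of Rein \cite{Rein03}. By Galilean invariance it can travel with any velocity. The next question is whether several such stars, moving away from each other, keep their shapes and masses forever. To the best of our knowledge this has been open, even for two identical stars. We answer it here, except in one borderline case.

The \emph{energy} is $E=\int\frac{|m|^2}{2\rho}\,dx+H[\rho]$, where
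\[
H[\rho]=U[\rho]-D[\rho],\qquad U[\rho]=\int\frac{\rho^\gamma}{\gamma-1}\,dx,\qquad D[\rho]=\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx'.
\]
Where $\rho=0$, the quotient $|m|^2/\rho$ means $0$ if $m=0$ and $+\infty$ otherwise. Since shocks can form, we work with weak solutions. An \emph{admissible solution} on $[t_0,T)$, $2\le t_0<T\le\infty$, is a distributional solution of \eqref{eq:EP} which is continuous in time with values in distributions, has constant finite mass, and satisfies $\int|x|\rho(t_0)\,dx<\infty$ and
\[
\rho(t)\in L^\gamma,\qquad E(t)\le E(t_0)<\infty\qquad\text{for all } t\in[t_0,T).
\]
The gravitational force is understood in the usual symmetrized form \eqref{eq:force}.

\subsection{Lane--Emden stars and the main results}

The \emph{Lane--Emden star} $\sigma_M$ is the radial minimizer of $H$ among densities of mass $M$. It is supported in a ball of some radius $R(M)$. We write
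\begin{equation}\label{eq:e}
e(M)=H[\sigma_M]=-|e(1)|M^q,\qquad q=\frac{5\gamma-6}{3\gamma-4}>1,\qquad \lambda(M)=-e'(M)=\frac{M}{R(M)}.
\end{equation}
Thus $\lambda(M)$ is the depth of the potential at the surface of the star, and it increases with $M$.

Fix $N\ge2$, masses $M_1,\dots,M_N>0$ and distinct velocities $v_1,\dots,v_N\in\R^3$, and put $\lambda_j=\lambda(M_j)$. For positions $X=(X_1,\dots,X_N)$, let $V_X(x)=v_j$ when $X_j$ is the position nearest to $x$ (the smallest such $j$ in case of a tie). We measure closeness to the $N$ stars by
\[
\dist(t;X)=\Big\|\rho(t)-\sum_{j=1}^N\sigma_{M_j}(\cdot-X_j)\Big\|_{L^1\cap L^\gamma}+\int\frac{|m(t)-\rho(t)V_X|^2}{\rho(t)}\,dx .
\]

\begin{mainthm}[Stability of $N$ receding stars]\label{thm:A}
Assume that
\begin{equation}\label{eq:cond}
\tfrac12|v_i-v_j|^2>|\lambda_i-\lambda_j|\qquad\text{for all } i\ne j .
\end{equation}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $t_0\ge1/\delta$ and $|X_j^0-t_0v_j|\le\delta t_0$ for all $j$. Then every admissible solution on $[t_0,T)$ with $\dist(t_0;X^0)\le\delta$ satisfies
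\begin{equation}\label{eq:concl}
\dist(t;X(t))\le\eps,\qquad |X_j(t)-tv_j|\le\eps t\qquad\text{for all } t\in[t_0,T),\ 1\le j\le N,
\end{equation}
for some positions $X(t)$. If $T=\infty$, then each $X_j(t)/t$ converges as $t\to\infty$.
\end{mainthm}

\begin{remark} We comment on the hypotheses.
\begin{itemize}
\item For equal masses, \eqref{eq:cond} holds for all distinct velocities, however close.
\item The assumption on $X^0$ says that the stars are far apart and receding. Every hyperbolic orbit of the Newtonian $N$-body problem with limiting velocities $v_j$ satisfies it at all large times.
\item No symmetry, regularity or upper bound on the density is assumed, and no smallness of a moment.
\item As in \cite{Rein03}, the theorem concerns any solution that exists, and we make no claim about existence for general data. Global solutions satisfying its hypotheses do exist; see Remark \ref{rem:exist}.
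\end{itemize}
\end{remark}

One might expect \eqref{eq:cond} to be an artifact of the proof. Our second result shows that it is the true threshold.

\begin{mainthm}[Instability by mass transfer]\label{thm:B}
Assume that $\frac12|v_1-v_2|^2<\lambda_2-\lambda_1$. There is $M_*>0$ such that for every $\delta>0$ there are times $1/\delta\le t_0<t_1$ and an admissible solution on $[t_0,\infty)$, bounded and compactly supported on bounded time intervals, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $\dist(t_0;X^0)\le\delta$ for $X_j^0=t_0v_j$.
\item $E(t)=E(t_0)$ for almost every $t\in(t_0,t_1)$.
\item For $t\ge t_1$, the density $\rho(t)$ is within $\delta$ in $L^1$ of a sum of $N$ separated Lane--Emden stars with masses $M_1-M_*,\,M_2+M_*,\,M_3,\dots,M_N$. Moreover, $\inf_X\dist(t;X)\ge M_*-\delta$.
\end{enumerate}
\end{mainthm}

\begin{remark}
These solutions are obtained by convex integration. We do not claim that they satisfy a local entropy inequality, and Theorem \ref{thm:B} does not rule out stability in a smaller class, such as that of classical solutions. It does show that such a result cannot follow from the weak formulation and conservation of energy alone. We leave open the borderline case, in which $\frac12|v_i-v_j|^2\ge|\lambda_i-\lambda_j|$ for all pairs, with equality for at least one.
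\end{remark}

The last assertion of Theorem \ref{thm:A} comes from a statement about arbitrary solutions.

\begin{mainthm}[Asymptotic velocity distribution]\label{thm:C}
For every admissible solution on $[t_0,\infty)$, the measures $t^3\rho(t,ty)\,dy$ converge weakly as $t\to\infty$ to a measure $\rho_\infty$ of the same total mass.
\end{mainthm}

\subsection{Strategy and difficulties}

\subsubsection{Where the threshold comes from}
Move a small mass $\nu$ from star $1$ to star $2$. The binding energy changes by $\nu(\lambda_1-\lambda_2)$ to first order. If mass and momentum could be redistributed freely, some such transfer would always lower the energy. So the configuration is not a constrained minimizer, and stability must come from the dynamics. To reach star $2$, the mass has to catch up with it, and this costs at least $\frac12\nu|v_1-v_2|^2$ of the kinetic energy budget. Condition \eqref{eq:cond} says that this cost exceeds the gain.

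\subsubsection{A convex function of space and time}
To express that mass has to catch up, we integrate $\rho$ against a smoothed version of
\[
\max_j\ \big[v_j\cdot x-t(\tfrac12|v_j|^2+\lambda_j)\big].
\]
Without gravity, this integral is convex in $t$. The maximum divides space into moving cells, and \eqref{eq:cond} holds exactly when each point $tv_j$ lies in the interior of the $j$-th cell. Subtracting the time derivative of the integral from $E$ gives, in the $j$-th cell, the energy in the frame of the $j$-th star plus $\lambda_j$ times the mass.

\subsubsection{Small stars on the borders}
Gravity pulls across the borders of the cells and spoils the convexity. Stray gas need not disperse, because stars of arbitrarily small mass exist, and one of them may travel along a border. If the borders are smoothed at scale $t$, the resulting error is $O(1/t)$, which is not integrable. We therefore replace the numbers $\lambda_j$ by free parameters and maximize over them, at each time, with a quadratic penalty. At a maximizer, the mass within distance $r$ of the borders is automatically $O((1+r)/t)$, so the pull becomes integrable. The maximizer may jump in time, but a jump of a maximizer can only increase the time derivative of the maximum.

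\subsubsection{Carrying out the transfer}
For Theorem \ref{thm:B} we send many small stars from star $1$ to star $2$, one at a time. The forces needed to launch and to catch them come from a positive Reynolds stress. A very large and tenuous envelope supplies the energy for each trip and stores the energy released. Convex integration then turns the stress into oscillations of the momentum.

\subsection{Related works}

\subsubsection{One star}
The variational theory goes back to \cite{AB,Lions,LY}. The stability theorem of Rein was extended to rotating stars and white dwarfs in \cite{LS}, and more recently to general pressure laws and Riesz interactions in \cite{LWZ,CCCY}. Global finite-energy solutions with spherical symmetry were constructed in \cite{CHWY}. For $6/5<\gamma<4/3$ a single star is unstable \cite{Jang}.

\subsubsection{Several stars}
McCann \cite{McC} constructed uniformly rotating binary stars as local energy minimizers in the Wasserstein $L^\infty$ metric. The closest dynamical result is that of Parmeshwar \cite{Par}, who built global solutions with $N$ bodies. There each body expands and disperses, as in \cite{HJ}, whereas ours remain bound by their own gravity. For the gravitational Hartree equation, two-soliton solutions were constructed in \cite{KMR}, and a finite-time stability result for elliptic orbits is in \cite{Wu}.

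\subsubsection{Multi-soliton methods}
Subtracting almost monotone localized masses and momenta from the energy is the method of Martel, Merle and Tsai \cite{MMT} for nonlinear Schr\"odinger equations. A condition of the form \eqref{eq:cond} appears in their work as a sufficient one, together with a flatness assumption on the nonlinearity that controls the interaction across the borders. Here Section \ref{sec:borders} takes the place of such an assumption. Abe, Jeong and Yao \cite{AJY} proved stability of ordered Lamb dipoles by cutting along moving borders and applying only the compactness form of a variational principle to each piece. Section \ref{sec:boot} follows this scheme, which needs no spectral information. Convex functions defined by a maximum are a classical tool in $N$-body scattering, where they give asymptotic velocities \cite{Graf,Der}. Our penalized maximum is a sup-convolution, as in the theory of viscosity solutions \cite{CIL}.

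\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the known results that we use. Section \ref{sec:borders} introduces the moving borders and proves Theorem \ref{thm:C}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:boot} and \ref{sec:transfer}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Energy bounds}
The Hardy--Littlewood--Sobolev and H\"older inequalities give, for $f\ge0$,
\[
D[f]\le C\|f\|_{L^1}^{\frac{5\gamma-6}{3(\gamma-1)}}\,U[f]^{\frac1{3(\gamma-1)}}.
\]
Since $3(\gamma-1)>1$, Young's inequality yields
\begin{equation}\label{eq:DU}
D[f]\le \kappa\,U[f]+C_\kappa\|f\|_{L^1}^q\qquad\text{for every }\kappa>0 .
\end{equation}
Hence $U$, $D$, the kinetic energy and $\|m\|_{L^1}$ are bounded in time along an admissible solution. By a cutoff argument, the continuity equation may be tested with Lipschitz functions; in particular $\int|x|\rho(t)\,dx\le Ct$. Likewise, the momentum equation may be tested with smooth bounded fields $\varphi$ having bounded derivatives. The gravitational term is
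\begin{equation}\label{eq:force}
\int\rho\nabla\Phi\cdot\varphi\,dx=\frac12\iint\frac{(\varphi(x)-\varphi(x'))\cdot(x-x')}{|x-x'|^3}\rho(x)\rho(x')\,dx\,dx' .
\end{equation}

\subsection{Lane--Emden stars}
Let $\sigma$ be the star of unit mass and $R_*$ its radius. It is continuous, radially decreasing, and positive for $|x|<R_*$. With $\Phi_\sigma=-|x|^{-1}*\sigma$, we have
\begin{equation}\label{eq:LE}
\nabla\sigma^\gamma=-\sigma\nabla\Phi_\sigma,\qquad 3\int\sigma^\gamma=D[\sigma],\qquad
\sigma_M=\frac{M}{\ell(M)^3}\,\sigma\Big(\frac{\cdot}{\ell(M)}\Big),\quad \ell(M)=M^{\frac{\gamma-2}{3\gamma-4}}.
\end{equation}

\begin{proposition}[\cite{Lions,LY,Rein01,Rein03}]\label{prop:compact}
Every $f\ge0$ in $L^1\cap L^\gamma$ satisfies $H[f]\ge e(\int f)$. For all $M,\eps>0$ there is $\eta>0$ such that, if $|\int f-M|\le\eta$ and $H[f]\le e(M)+\eta$, then $\|f-\sigma_M(\cdot-X)\|_{L^1\cap L^\gamma}\le\eps$ for some $X\in\R^3$.
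\end{proposition}

This combines the uniqueness of the minimizer with the compactness of minimizing sequences up to translation. The latter is often stated as weak convergence in $L^\gamma$ together with convergence of $D$. Then $U$ and the mass converge too, so the convergence is strong in $L^1\cap L^\gamma$.

\subsection{Convex integration}
We use the following result of Chen, Vasseur and Yu \cite[Section 3]{CVY}, which extends the method of \cite{DLS} to general positive stresses.

\begin{proposition}\label{prop:CI}
Let $\mathcal Q\subset(0,\infty)\times\R^3$ be an open cube. Let $\rho>0$, $\bar m\in\R^3$ and a positive definite symmetric matrix $\mathcal R$ be continuous on $\overline{\mathcal Q}$. Then there are a bounded vector field $\tilde m$ and a bounded trace-free symmetric matrix field $\tilde A$, both vanishing outside $\mathcal Q$, such that $\dv\tilde m=0$ and $\partial_t\tilde m+\dv\tilde A=0$ in distributions on $(0,\infty)\times\R^3$, and
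\begin{equation}\label{eq:CI}
\frac{(\bar m+\tilde m)\otimes(\bar m+\tilde m)}{\rho}=\frac{\bar m\otimes\bar m}{\rho}+\mathcal R+\tilde A\qquad\text{a.e.\ in }\mathcal Q .
\end{equation}
\end{proposition}

\section{Optimal Borders}\label{sec:borders}

In this section $(\rho,m)$ is any admissible solution, and $v_1,\dots,v_N$ are any distinct vectors, $N\ge2$. We fix $K>0$ and $\bar\beta,\bar\mu\in\R^N$. Constants may depend on $\gamma$, $K$, the $v_j$, and upper bounds for the total mass and for $|\bar\mu|$. They do not depend on $t_0$ or $t$.

\subsection{The virial functional}
For $\beta\in\R^N$, define
\[
s_j=v_j\cdot x-t(\tfrac12|v_j|^2+\beta_j),\qquad g=\log\sum_je^{s_j},\qquad \chi_j=e^{s_j-g}.
\]
The $\chi_j$ form a partition of unity. The function $g$ is convex in $(t,x)$, and its first and second derivatives are bounded. Let $\gap(t,x)\ge0$ be the difference between the largest and the second largest of $s_1,\dots,s_N$. The borders are the set $\{\gap=0\}$, and $\gap$ is Lipschitz in $x$ with constant $L=2\max_j|v_j|$. Since $\Delta g=\frac12\sum_{j,k}\chi_j\chi_k|v_j-v_k|^2$,
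\begin{equation}\label{eq:hess}
0\le\nabla^2g\le(\Delta g)I,\qquad ce^{-\gap}\le\Delta g\le Ce^{-\gap}.
\end{equation}

Set $W(t,\beta)=\int g\rho\,dx$ and $\mu_j(t,\beta)=\int\chi_j\rho\,dx$. Then $\partial_{\beta_j}W=-t\mu_j$, and the continuity equation gives
\begin{equation}\label{eq:Wt}
\partial_tW=\sum_j\int\chi_j\big[v_j\cdot m-(\tfrac12|v_j|^2+\beta_j)\rho\big]\,dx .
\end{equation}
By \eqref{eq:EP}, this is Lipschitz in $t$, and for almost every $t$
\[
\partial_t^2W=\int\Big[\rho\,\partial_t^2g+2m\cdot\nabla\partial_tg+\frac{m\otimes m}{\rho}:\nabla^2g\Big]dx+\int\rho^\gamma\Delta g\,dx-\int\rho\nabla\Phi\cdot\nabla g\,dx .
\]
The first integral is nonnegative because $g$ is convex in $(t,x)$. Hence
\begin{equation}\label{eq:Wtt}
\partial_t^2W\ge-F,\qquad F(t,\beta):=\int\rho\nabla\Phi\cdot\nabla g\,dx-\int\rho^\gamma\Delta g\,dx .
\end{equation}

We now optimize the borders. Define
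\[
\mathcal W(t,\beta)=W(t,\beta)+t\Big(\bar\mu\cdot\beta-\frac K2|\beta-\bar\beta|^2\Big),\qquad Z(t)=\max_{\beta\in\R^N}\mathcal W(t,\beta).
\]
The maximum is attained because $W$ is Lipschitz in $\beta$. Every maximizer satisfies
\begin{equation}\label{eq:first}
K(\beta_j-\bar\beta_j)=\bar\mu_j-\mu_j(t,\beta).
\end{equation}
So the maximizers stay in a compact set, and $Z$ is continuous. We call $\beta$ \emph{almost optimal} at time $t$ if $\mathcal W(t,\beta)\ge Z(t)-1/t$.

\subsection{Bounds on the mass near the borders}

\begin{lemma}\label{lem:mass}
If $\beta$ is almost optimal at time $t$, then $\int_{\{\gap\le r\}}\rho\,dx\le C(1+r)/t$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Fix $j$ and let $a=2r+4\log N$. Replacing $\beta_j$ by $\beta_j\mp a/t$ replaces $s_j$ by $s_j\pm a$. Call the resulting functions $g_\pm$. By convexity, $g_++g_--2g\ge0$ everywhere. Let $A_j$ be the set where $s_j$ is the largest of the $s_k$ and $\gap\le r$. On $A_j$ we have
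\[
g_+\ge s_j+a,\qquad g_-\ge s_j-r,\qquad g\le s_j+\log N,
\]
so $g_++g_--2g\ge a/2$ there. The corresponding second difference of $\mathcal W$ is at most $2/t$, by almost optimality. That of the penalty $\frac K2t|\beta-\bar\beta|^2$ equals $Ka^2/t$. Therefore
\[
\frac a2\int_{A_j}\rho\,dx\le\frac{Ka^2+2}{t}.
\]
Since $a>2$, summing over $j$ gives the claim.
\end{proof}

Integrating over the level sets of $\gap$, we deduce that for $A\ge0$ and $\alpha>0$,
\begin{equation}\label{eq:layer}
\int\min\{1,e^{\alpha(A-\gap)}\}\,\rho\,dx\le C_\alpha\min\Big\{1,\frac{1+A}{t}\Big\}.
\end{equation}

\subsection{Bounds on the force across the borders}

\begin{lemma}\label{lem:force}
If $\beta$ is almost optimal at time $t$, then $F(t,\beta)\le\omega(t):=C(t^{-q}+t^{-2}\log t)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:force} with $\varphi=\nabla g$ and split the integral according to $|x-x'|$.

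\smallskip\noindent\textbf{Distant pairs}. Let $r=2^k$ with $k\ge1$, and let $r/2<|x-x'|\le r$. On the segment joining $x$ and $x'$ we have $\gap\ge\max\{\gap(x),\gap(x')\}-Lr$. By \eqref{eq:hess} and the boundedness of $\nabla g$,
\[
|\nabla g(x)-\nabla g(x')|\le C\min\big\{1,e^{(L+1)r-\max\{\gap(x),\gap(x')\}}\big\}\le Cf_r(x)f_r(x'),
\]
where $f_r=\min\{1,e^{((L+1)r-\gap)/2}\}$. By \eqref{eq:layer}, all pairs with $|x-x'|>1$ contribute at most
\[
C\sum_{r=2^k}r^{-2}\min\{1,r/t\}^2\le Ct^{-2}\log t .
\]

\smallskip\noindent\textbf{Close pairs}. Tile $\R^3$ by unit cubes $Q$. Let $Q^*$ be the concentric cube of side $3$, and let $w_Q$ be the value of $e^{-\gap}$ at the center. On $Q^*$, the function $e^{-\gap}$ is comparable to $w_Q$. By \eqref{eq:hess}, the pairs with $|x-x'|\le1$ contribute at most $C\sum_Qw_QD[\rho\mathbf 1_{Q^*}]$, while
\[
\int\rho^\gamma\Delta g\,dx\ge c\sum_Qw_QU[\rho\mathbf 1_{Q^*}].
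\]
Apply \eqref{eq:DU} in each $Q^*$. Using $q>1$ and then \eqref{eq:layer}, the difference of these two quantities is at most
\[
C\sum_Qw_Q\Big(\int_{Q^*}\rho\Big)^q\le C\Big(\sum_Qw_Q^{1/q}\int_{Q^*}\rho\Big)^q\le C\Big(\int e^{-\gap/q}\rho\Big)^q\le Ct^{-q}.\qedhere
\]
\end{proof}

\subsection{Almost monotonicity}
Note that $\omega$ is integrable at infinity. Let $\Omega(t)=\int_{t_0}^t(t-\tau)\omega(\tau)\,d\tau$.

\begin{proposition}\label{prop:mono}
The function $Z+\Omega$ is convex on $[t_0,T)$. For any choice of maximizers $\beta(t)$,
\begin{equation}\label{eq:mono}
(\partial_t\mathcal W)(t,\beta(t))\ge(\partial_t\mathcal W)(t_0,\beta(t_0))-\int_{t_0}^\infty\omega(\tau)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $t_1\in(t_0,T)$. By continuity, the fixed vector $\beta(t_1)$ is almost optimal at all times near $t_1$. The terms added to $W$ are linear in $t$. So \eqref{eq:Wtt} and Lemma \ref{lem:force} show that $\mathcal W(\cdot,\beta(t_1))+\Omega$ is convex near $t_1$. This function lies below $Z+\Omega$ and touches it at $t_1$. Thus the continuous function $Z+\Omega$ has a local supporting line at every interior point, and is therefore convex.

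Since $\mathcal W(\cdot,\beta)$ is $C^1$, the same touching property gives, for $t>t_0$,
\[
(\partial_t\mathcal W)(t_0,\beta(t_0))\le(Z+\Omega)'_+(t_0)\le(Z+\Omega)'_-(t)\le(\partial_t\mathcal W)(t,\beta(t))+\Omega'(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\rho_t=t^3\rho(t,ty)\,dy$. These measures have bounded first moments, so they are tight. Given $v\ne0$ and $c\in\R$, take
\[
N=2,\qquad v_1=0,\qquad v_2=v,\qquad \bar\mu=0,\qquad \bar\beta=(0,c-\tfrac12|v|^2).
\]
The function $Z+\Omega$ is convex and $O(t)$, and $\Omega(t)/t$ converges. Hence $Z(t)/t$ converges. Moreover, $W/t$ is Lipschitz in $\beta$, and $0\le g-\max_js_j\le\log2$. This gives
\[
\Big|\frac{Z(t)}t-\int(v\cdot y-c)_+\,d\rho_t\Big|\le C'\Big(\frac1K+\frac1t\Big),
\]
where $C'$ depends only on the total mass. Since $K$ is arbitrary, $\int(v\cdot y-c)_+\,d\rho_t$ converges. By linearity, $\int f(v\cdot y)\,d\rho_t$ converges for every continuous, piecewise linear $f$ with compact support. So all weak limit points of $\rho_t$ have the same one-dimensional projections, and they coincide by the Cram\'er--Wold theorem.
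\end{proof}

\section{The Bootstrap Argument}\label{sec:boot}

We now prove Theorem \ref{thm:A}. Constants depend only on $\gamma$, the $M_j$ and the $v_j$. We write $\eta=\eta(\delta)\ge\delta$ for a quantity that tends to $0$ with $\delta$, uniformly in the solution and in time.

\subsection{Parameters and the bootstrap assumption}
At the point $x=tv_j$ we have $s_j-s_k=t(\frac12|v_j-v_k|^2-\beta_j+\beta_k)$. By \eqref{eq:cond}, we can fix $0<\theta<\frac14\min_j\lambda_j$ and $0<\kappa<\frac17\min_{i\ne j}|v_i-v_j|$ such that $s_j-s_k\ge\theta t$ whenever $k\ne j$, $|x-tv_j|\le3\kappa t$ and $\max_i|\beta_i-\lambda_i|\le2\theta$. For these $\beta$,
\begin{equation}\label{eq:chi}
1-\chi_j\le Ne^{-\theta t}\qquad\text{on }B(tv_j,3\kappa t).
\end{equation}
We apply Section \ref{sec:borders} with $\bar\mu_j=M_j$ and with each of the $2^N$ vectors $\bar\beta_j=\lambda_j\pm\theta$. By \eqref{eq:first}, we can fix $K$ so that every maximizer satisfies $\max_j|\beta_j-\bar\beta_j|\le\theta/2$.

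Take a smooth $\zeta$ with $\mathbf 1_{B(0,\kappa/2)}\le\zeta\le\mathbf 1_{B(0,\kappa)}$, and set $\hat n_j(t)=\int\zeta(x/t-v_j)\rho\,dx$. This function is continuous in $t$. For a small constant $a_0$ fixed below, the bootstrap assumption is
\begin{equation}\label{eq:B}\tag{B}
\sum_j|\hat n_j(t)-M_j|\le a_0 .
\end{equation}
At time $t_0$, the left-hand side is at most $C\delta$.

\subsection{Comparing the energy with the virial functional}
Put
\[
\mathcal K(t,\beta)=\sum_j\int\chi_j\frac{|m-\rho v_j|^2}{2\rho}\,dx .
\]

\begin{lemma}\label{lem:compare}
For each of the vectors $\bar\beta$, each $t\in[t_0,T)$ and each maximizer $\beta$ at time $t$,
\begin{equation}\label{eq:compare}
\mathcal K(t,\beta)+H[\rho(t)]+\sum_j\beta_j\big(\mu_j(t,\beta)-M_j\big)\le\sum_je(M_j)+\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Wt}, the left-hand side plus $\frac K2|\beta-\bar\beta|^2$ equals $E(t)-\partial_t\mathcal W(t,\beta)$. By the energy inequality and \eqref{eq:mono}, this exceeds its value at $t_0$ by at most $\int_{1/\delta}^\infty\omega$.

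At time $t_0$, the density is within $\delta$ in $L^1\cap L^\gamma$ of $N$ stars, and the $j$-th star is supported in $B(t_0v_j,\kappa t_0)$. By \eqref{eq:chi}, both $\mathcal K$ and $\mu_j-M_j$ tend to $0$ with $\delta$. By \eqref{eq:first}, so does $\beta(t_0)-\bar\beta$. Finally, $H$ is uniformly continuous on bounded subsets of $L^1\cap L^\gamma$, and the interaction energy of the stars is negative. Hence $\limsup_{\delta\to0}H[\rho(t_0)]\le\sum_je(M_j)$.
\end{proof}

\subsection{Approximating by stars}
Fix $t$. For $r\in[\kappa t,2\kappa t]$, let
\[
\rho_j=\rho\mathbf 1_{B(tv_j,r)},\qquad \rho_\out=\rho-\sum_j\rho_j,
\]
and denote their masses by $n_j$ and $n_\out$. Two points $x,x'$ belong to different pieces only for $r$ in a set of measure at most $N|x-x'|$. So the interaction energy between different pieces, averaged over $r$, is at most $C/t$. We fix $r$ such that
\begin{equation}\label{eq:split}
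H[\rho]\ge\sum_jH[\rho_j]+H[\rho_\out]-C/t .
\end{equation}

\begin{lemma}\label{lem:coercive}
If $a_0$ and $\delta$ are small and \eqref{eq:B} holds at time $t$, then
\begin{equation}\label{eq:coercive}
\begin{split}
&\sum_j\Big(|n_j-M_j|+H[\rho_j]-e(n_j)+\int_{B(tv_j,3\kappa t)}\frac{|m-\rho v_j|^2}{\rho}\,dx\Big)\\
&\qquad+n_\out+U[\rho_\out]+\int_{\{\rho_\out>0\}}\frac{|m|^2}{\rho}\,dx\le C\eta .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $n_j\ge\hat n_j$ and the total mass is within $\delta$ of $\sum_jM_j$, assumption \eqref{eq:B} gives
\begin{equation}\label{eq:apriori}
n_\out+\sum_j|n_j-M_j|\le C(a_0+\delta).
\end{equation}
Choose $\bar\beta_j=\lambda_j+\theta$ if $n_j\ge M_j$, and $\bar\beta_j=\lambda_j-\theta$ otherwise. Let $\beta$ be a corresponding maximizer. Then
\[
(\beta_j-\lambda_j)(n_j-M_j)\ge\tfrac\theta2|n_j-M_j|,\qquad \beta_j\ge\tfrac12\min_i\lambda_i .
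\]
Also $\mu_j\ge n_j-Ce^{-\theta t}$ by \eqref{eq:chi}, and $\sum_j(\mu_j-n_j)=n_\out$. Therefore
\[
\sum_j\beta_j(\mu_j-M_j)\ge\sum_j\lambda_j(n_j-M_j)+c\Big(n_\out+\sum_j|n_j-M_j|\Big)-Ce^{-\theta t}.
\]
On the other hand, \eqref{eq:e} and \eqref{eq:DU} give
\[
e(n_j)\ge e(M_j)-\lambda_j(n_j-M_j)-C|n_j-M_j|^2,\qquad H[\rho_\out]\ge\tfrac12U[\rho_\out]-Cn_\out^q .
\]
Insert these bounds and \eqref{eq:split} into \eqref{eq:compare}. The terms $\lambda_j(n_j-M_j)$ cancel. By \eqref{eq:apriori} and $q>1$, the terms $|n_j-M_j|^2$ and $n_\out^q$ are absorbed when $a_0$ and $\delta$ are small. This bounds $\mathcal K$ and all the terms of \eqref{eq:coercive} that do not involve $m$. The remaining terms are at most $C(\mathcal K+n_\out)$, by \eqref{eq:chi} and $\sum_j\chi_j=1$.
\end{proof}

\subsection{Closing the bootstrap assumption}
Lemma \ref{lem:coercive} does not yet prevent a star from drifting out of its ball. To locate the stars, take $\psi\in C_c^\infty(B(0,3\kappa))$ with $\psi\ge0$ and $\psi(z)=|z|^2$ for $|z|\le2\kappa$. Set
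\[
Y_j(t)=\int\psi(z)\rho\,dx,\qquad z=x/t-v_j .
\]
The continuity equation gives
\[
tY_j'=\int\nabla\psi(z)\cdot(m-\rho v_j)\,dx-\int z\cdot\nabla\psi(z)\,\rho\,dx .
\]
Suppose that \eqref{eq:B} holds on $[t_0,t_*]$. By \eqref{eq:coercive} and the Cauchy--Schwarz inequality, the first integral is at most $C\eta^{1/2}$. In the second, $z\cdot\nabla\psi=2\psi$ for $|z|\le2\kappa$, and the region $2\kappa<|z|<3\kappa$ has mass at most $n_\out$. Thus $tY_j'\le-2Y_j+C\eta^{1/2}$. Since $Y_j(t_0)\le C\delta$, we obtain
\begin{equation}\label{eq:Y}
Y_j\le C\eta^{1/2}\qquad\text{on }[t_0,t_*].
\end{equation}
Now $0\le n_j-\hat n_j\le4\kappa^{-2}Y_j$. Hence $\sum_j|\hat n_j-M_j|\le C\eta^{1/2}\le a_0/2$ for small $\delta$. By continuity, \eqref{eq:B}, \eqref{eq:coercive} and \eqref{eq:Y} hold on all of $[t_0,T)$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\eps<\kappa$ and $\eps<\frac13\min_jM_j$. By \eqref{eq:coercive} and Proposition \ref{prop:compact}, there are points $X_j(t)$ such that $\rho_j-\sigma_{M_j}(\cdot-X_j(t))$ tends to $0$ in $L^1\cap L^\gamma$ as $\delta\to0$, uniformly in $t$. The same is true of $\rho_\out$. In particular, $\rho_j$ has mass at least $M_j/2$ within distance $R(M_j)$ of $X_j(t)$. Then \eqref{eq:Y} gives
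\[
|X_j(t)/t-v_j|\le C\eta^{1/4}.
\]
It follows that $V_{X(t)}=v_j$ on $B(tv_j,2\kappa t)$. So \eqref{eq:coercive} also bounds the kinetic part of $\dist(t;X(t))$, which proves \eqref{eq:concl}.

Let $T=\infty$, and let $\rho_\infty$ be given by Theorem \ref{thm:C}. By \eqref{eq:concl}, every limit point of $X_j(t)/t$ lies in $B(v_j,\kappa)$ and is an atom of $\rho_\infty$ of mass at least $M_j-\eps$. Also $\rho_\infty(B(v_j,\kappa))\le M_j+\eps$. There is only one such atom, so $X_j(t)/t$ converges.
\end{proof}

\section{Transferring Mass Between Two Stars}\label{sec:transfer}

In this section we prove Theorem \ref{thm:B}. We first solve \eqref{eq:EP} with an additional stress $\mathcal R\ge0$:
\begin{equation}\label{eq:sub}
\partial_t\rho+\dv\bar m=0,\qquad
\partial_t\bar m+\dv\Big(\frac{\bar m\otimes\bar m}{\rho}+\mathcal R\Big)+\nabla\rho^\gamma=-\rho\nabla\Phi .
\end{equation}
The energy of such a \emph{subsolution} is $\mathcal E=\frac12\int(|\bar m|^2/\rho+\tr\mathcal R)\,dx+H[\rho]$.

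\subsection{Subsolutions made of finitely many bodies}
A \emph{body} $a$ has a mass $\mu_a$, a center $z_a(t)$ and a scale $r_a(t)$. Its density and velocity are
\[
\rho_a=\mu_ar_a^{-3}\sigma(\xi_a),\qquad u_a=\dot z_a+\dot r_a\xi_a,\qquad \xi_a=(x-z_a)/r_a .
\]
This is the classical homologous ansatz \cite{GW}. Different bodies may overlap. To each pair $a\ne b$ we assign a \emph{coupling} $h_{ab}(t)=h_{ba}(t)\in\R$, and we require
\begin{equation}\label{eq:motion}
\ddot z_a=-\sum_{b\ne a}h_{ab}\mu_b(z_a-z_b),\qquad
h_{ab}|x-x'|^3\le1\quad\text{whenever }\rho_a(x)\rho_b(x')>0 .
\end{equation}
In words, we replace the Newtonian attraction between two bodies by any harmonic force that is less attractive.

Let $\Pi$ be the compactly supported radial function with $\nabla\Pi=-x\sigma$. On the support of $\sigma$, the field $\nabla\Phi_\sigma$ equals $x$ times a function bounded above and below by positive constants. So \eqref{eq:LE} gives $c\sigma^\gamma\le\Pi\le C\sigma^\gamma$. Define
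\begin{equation}\label{eq:Q}
Q_a=\Big(\frac{r_a}{\ell(\mu_a)}\Big)^{3\gamma-4}\rho_a^\gamma+\Big(\frac{\ddot r_a}{r_a}+\sum_{b\ne a}h_{ab}\mu_b\Big)\frac{\mu_a}{r_a}\,\Pi(\xi_a).
\end{equation}
We also write $\iota=\int|x|^2\sigma\,dx$ and $\mathcal H[\rho]=\big(\frac1{\gamma-1}-\frac32\big)\int\rho^\gamma\,dx-\frac12D[\rho]$.

\begin{lemma}\label{lem:bodies}
On a time interval, let $z_a,r_a$ be $C^2$ and $h_{ab}$ continuous, and assume \eqref{eq:motion}. Then $\rho=\sum_a\rho_a$ and $\bar m=\sum_a\rho_au_a$ solve \eqref{eq:sub} with a continuous symmetric stress $\mathcal R\ge(\sum_aQ_a-\rho^\gamma)I$, supported in the convex hull of the support of $\rho$. Moreover,
\begin{equation}\label{eq:energy}
\mathcal E=\frac12\sum_a\mu_a\big(|\dot z_a|^2+\iota(\dot r_a^2+r_a\ddot r_a)\big)-\frac12\sum_{a<b}h_{ab}\mu_a\mu_b|z_a-z_b|^2+\mathcal H[\rho].
\end{equation}
\end{lemma}

\begin{proof}
Each body satisfies the continuity equation and has acceleration $\ddot z_a+\ddot r_a\xi_a$. Let $\Phi_a$ be its potential. By \eqref{eq:LE}, the gradient of the first term in \eqref{eq:Q} is $-\rho_a\nabla\Phi_a$. The gradient of $\mu_ar_a^{-1}\Pi(\xi_a)$ is $-\rho_a(x-z_a)$. Together with \eqref{eq:motion}, this gives
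\[
\partial_t(\rho_au_a)+\dv(\rho_au_a\otimes u_a)+\nabla Q_a=-\rho_a\nabla\Phi_a-\rho_a\sum_{b\ne a}h_{ab}\mu_b(x-z_b).
\]
Next, following Irving and Kirkwood \cite{IK}, we write the remaining pair forces as the divergence of
\[
T_{ab}(y)=\int_{\R^3}\int_0^1\big(|z|^{-3}-h_{ab}\big)\,z\otimes z\ \rho_a(y+(1-\tau)z)\,\rho_b(y-\tau z)\,d\tau\,dz .
\]
This field is continuous, nonnegative by \eqref{eq:motion}, and supported in the convex hull of the two supports. For a test field $\varphi$,
\[
\int T_{ab}:\nabla\varphi\,dy=\iint\big(|x-x'|^{-3}-h_{ab}\big)(x-x')\cdot(\varphi(x)-\varphi(x'))\rho_a(x)\rho_b(x')\,dx\,dx'.
\]
In other words,
\[
\dv T_{ab}=-\rho_a\big(\nabla\Phi_b-h_{ab}\mu_b(x-z_b)\big)-\rho_b\big(\nabla\Phi_a-h_{ab}\mu_a(x-z_a)\big).
\]
Summing these identities, we obtain \eqref{eq:sub} with
\[
\mathcal R=\Big(\sum_a\rho_au_a\otimes u_a-\frac{\bar m\otimes\bar m}{\rho}\Big)+\Big(\sum_aQ_a-\rho^\gamma\Big)I+\sum_{a<b}T_{ab}.
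\]
The first bracket is nonnegative by the Cauchy--Schwarz inequality. Finally, testing \eqref{eq:sub} with $x$ gives the virial identity $\mathcal E=\frac14\frac{d^2}{dt^2}\int|x|^2\rho\,dx+\mathcal H[\rho]$. Since $\int|x|^2\rho\,dx=\sum_a\mu_a(|z_a|^2+\iota r_a^2)$, formula \eqref{eq:energy} follows from \eqref{eq:motion}.
\end{proof}

We shall use this lemma on finitely many consecutive time intervals. As long as $\rho$ and $\bar m$ are continuous at the switching times, \eqref{eq:sub} holds across them.

\subsection{Stars, projectile and envelope}
Our subsolution consists of $N$ \emph{stars} with disjoint supports, at most one \emph{projectile} at a time, and an \emph{envelope}. A \emph{free} star of mass $\mu$ has no couplings and has the constant scale $(1+s)\ell(\mu)$, where $s>0$ is small. By \eqref{eq:LE} and scaling, its density satisfies
\[
\mathcal H=\phi(s)e(\mu),\qquad \phi(s)\to1\ \text{ as } s\to0 .
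\]
Given $s$, choose $\vartheta\in(0,1)$ with $(1-\vartheta)^{1-\gamma}<(1+s/2)^{3\gamma-4}$, and let $\Lambda=(\vartheta/2)^{1-\gamma}$. We shall ensure that
\begin{equation}\label{eq:pressure}
Q_a\ge(1-\vartheta)^{1-\gamma}\rho_a^\gamma\ \text{ for each star},\qquad Q_p\ge\Lambda\rho_p^\gamma,\qquad Q_\env\ge2\Lambda\rho_\env^\gamma ,
\end{equation}
where $p$ is the projectile. At most one star is present at each point. So Jensen's inequality with weights $1-\vartheta,\vartheta/2,\vartheta/2$ gives
\begin{equation}\label{eq:positive}
\mathcal R\ge\Lambda\rho_\env^\gamma I .
\end{equation}
A free star satisfies \eqref{eq:pressure}. A projectile of mass $\nu$ will fly at the constant scale
\[
r_\nu=\max\big\{\bar r,\ (2\Lambda)^{\frac1{3\gamma-4}}\ell(\nu)\big\},
\]
where $\bar r$ is an upper bound for the scales of the stars. Then it satisfies $Q_p\ge2\Lambda\rho_p^\gamma$ when it has no couplings.

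\begin{lemma}[Launching a projectile]\label{lem:launch}
Fix $s$, a unit vector $\mathbf n$, and a compact subset of $(0,\infty)$ containing $\mu$ and $w$. For all sufficiently small $\nu$, a free star of mass $\mu$ can be continued, in finite time, into a free star of mass $\mu-\nu$ and an uncoupled projectile of mass $\nu$ and scale $r_\nu$ with relative velocity $w\mathbf n$. During the process:
\begin{enumerate}[label=\rm(\roman*)]
\item \eqref{eq:motion} and \eqref{eq:pressure} hold, and $\rho,\bar m$ are continuous;
\item the relative position of the two bodies is parallel to $\mathbf n$, and their relative speed is bounded;
\item the scale of the star changes by $O(\nu)$, and that of the projectile is bounded below;
\item $\dot r^2+r|\ddot r|\le\nu$ for both bodies, and $-h\mu_a\mu_p|z_a-z_p|^2\le C\nu$ for their coupling $h$.
\end{enumerate}
All these bounds are independent of $\nu$ and $s$.
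\end{lemma}

\begin{proof}
At the initial time, split the star into bodies $a$ and $p$ of masses $\mu-\nu$ and $\nu$, with the same center and scale. Give them a small relative velocity $\eta\mathbf n$, $\eta\neq0$, keeping the total momentum. This changes neither $\rho$ nor $\bar m$. By \eqref{eq:motion}, $z_p-z_a=y\mathbf n$, where
\[
\ddot y=-h\mu y,\qquad y(0)=0,\qquad \dot y(0)=\eta .
\]
In particular, $y$ is proportional to $\eta$, which we choose last.

\smallskip\noindent\textbf{Step 1. Inflating the projectile inside the star}. On a long interval $[0,\tau]$, move $r_p$ monotonically to $r_\nu$ and $r_a$ monotonically to $(1+s)\ell(\mu-\nu)$, with vanishing derivatives at both ends. Take $h=(4R_*r_p)^{-3}$. Since $r_a\le2r_p$, the inequality in \eqref{eq:motion} holds as long as $|y|\le R_*r_p$, which is true for small $\eta$.

We have $r_a\ge(1+s/2)\ell(\mu-\nu)$ for small $\nu$. So for large $\tau$ the star satisfies \eqref{eq:pressure}, the first bound in (iv) holds, and $|\ddot r_p|/r_p\le\frac12h(\mu-\nu)$. The last inequality and \eqref{eq:Q} give
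\[
Q_p\ge c\,\nu r_p^{-4}\sigma^\gamma(\xi_p)=c\,\nu^{1-\gamma}r_p^{3\gamma-4}\rho_p^\gamma\ge\Lambda\rho_p^\gamma
\]
for small $\nu$, since $r_p$ is bounded below. Thus the gravity of the star holds the projectile together until its own gravity can do so.

\smallskip\noindent\textbf{Step 2. Pushing it away}. Keep both scales fixed and take $h=-k^2/\mu$. For small $k>0$, \eqref{eq:pressure} still holds. Now
\[
y=\eta\big(Ae^{k(t-\tau)}+Be^{-k(t-\tau)}\big),
\]
where $A,B$ do not depend on $\eta$. Since $(y,\dot y)(\tau)\ne0$, we have $A\ne0$ for all but at most one value of $k$. Fix such a $k$. Choose $\eta$ so that $\eta A>0$, so that $|\dot y|<w$ on $[0,\tau]$, and so that $2k|\eta B|\le1$. Then $\dot y\to\infty$. At the first time when $\dot y=w$, set $h=0$. Until then $-1\le\dot y\le w$ and $|ky-\dot y|\le1$. Hence $-h\mu_a\mu_py^2\le\nu(ky)^2\le C\nu$.
\end{proof}

All the conditions are invariant under time reversal. So the lemma also allows a free star to \emph{catch} a projectile of scale $r_\nu$ that approaches it head-on, and to merge with it into a single free star.

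\subsection{One round of transfer}
Let $\mathbf n=(v_2-v_1)/|v_2-v_1|$. At a large time $T_0$, start with $N$ free stars of masses $M_j$, centers $T_0v_j$ and velocities $v_j$. Couplings are zero except during launches and catches. Stars $3,\dots,N$ remain free throughout. The relative positions and velocities of stars $1$, $2$ and the projectile will stay parallel to $\mathbf n$.

Between rounds, let $\mu_j$ and $w_j$ be the masses and velocities of the stars, and set
\[
\mathcal F=\sum_j\Big(\frac12\mu_j|w_j|^2+\phi(s)e(\mu_j)\Big).
\]
Call its initial value $\mathcal F_0$. Fix a small $b>0$. In one round, star $1$ launches a projectile of mass $\nu$ with final velocity $w_2+b\mathbf n$. The projectile flies freely, overtakes star $2$ with relative speed $b$, and is caught. The launch and the catch have durations independent of the starting time, while the distance between the stars grows linearly. So by waiting long enough before each round, we can ensure that the launch ends before the catch begins.

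By conservation of momentum and \eqref{eq:e}, a round changes $w_1$ and $w_2$ by $O(\nu)$, and it changes $\mathcal F$ by
\begin{equation}\label{eq:gain}
\nu\Big[\frac12\big(|w_2-w_1|+b\big)^2-\frac12b^2+\phi(s)\big(\lambda(\mu_1)-\lambda(\mu_2)\big)\Big]+O(\nu^2).
\end{equation}
We perform $n$ rounds with $\nu=M_*/n$. Throughout, $|\mu_j-M_j|+|w_j-v_j|\le CM_*$, and the centers stay within $CM_*t$ of $tv_j$. By the hypothesis of Theorem \ref{thm:B}, we can fix $b$ and $M_*$, \emph{independently of $\delta$}, so that the bracket in \eqref{eq:gain} is at most $-c<0$ for all small $s$, and so that the stars stay at distance at least $ct$ from each other. We also take $M_*$ so small that
\begin{equation}\label{eq:subsets}
\Big|M_1-M_*-\sum_{j\in J}M_j\Big|\ge M_*\qquad\text{for every }J\subset\{1,\dots,N\}.
\end{equation}

For large $n$, no round increases $\mathcal F$. Let $\mathcal E_*(t)$ be the energy \eqref{eq:energy} of the stars and the projectile, and let $\rho_*$ be their density. The projectile has norm $O(\nu)$ in $L^1\cap L^\infty$, and the mutual potential energy of the stars is negative. So Lemma \ref{lem:launch} gives
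\begin{equation}\label{eq:Estar}
\mathcal E_*(t)\le\mathcal F_0+C\nu\qquad\text{for all }t\ge T_0 .
\end{equation}
We begin the first round after time $T_0+1$. Let $t_1$ be a time after the last round, from which point all the stars are free.

\subsection{Storing the energy in the envelope}
Let $\eps_1>0$ be small. Choose $n$ so large that $C\nu\le\eps_1/4$ in \eqref{eq:Estar}, and put $\mathcal E_0=\mathcal F_0+\eps_1$. The envelope is an uncoupled body centered at $0$, with mass $\mu_\env$ and scale $r(t)\ge1$. By \eqref{eq:energy}, the total energy is
\[
\mathcal E=\mathcal E_*(t)+\tfrac12\iota\mu_\env(\dot r^2+r\ddot r)+\Theta(t,r),\qquad \Theta=\mathcal H[\rho_*+\rho_\env]-\mathcal H[\rho_*].
\]
The function $\Theta$ is continuous, and $|\Theta|\le C\mu_\env$. Fix $L_0$ such that $R_*L_0$ exceeds the speeds of all the stars. Take $\mu_\env$ so small that
\[
|\Theta|\le\eps_1/4,\qquad \tfrac12\iota\mu_\env(L_0+1)^2\le\eps_1/4 .
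\]
On $[T_0,t_1]$, let $r$ solve the equation $\mathcal E=\mathcal E_0$, that is,
\[
\tfrac12\iota\mu_\env(\dot r^2+r\ddot r)=\mathcal E_0-\mathcal E_*(t)-\Theta(t,r),\qquad r(T_0)=r_0,\quad \dot r(T_0)=L_0 .
\]
The right-hand side is continuous between switching times. It is at least $\eps_1/2$ and is bounded independently of $r_0$. So as long as $L_0\le\dot r\le L_0+1$, we have $0<\ddot r\le C'/r_0$, with $C'$ independent of $r_0$. For large $r_0$, Peano's theorem therefore gives a $C^1$, piecewise $C^2$ solution on all of $[T_0,t_1]$, with $L_0\le\dot r\le L_0+1$. For $t>t_1$ we take $\ddot r=0$. Altogether,
\begin{equation}\label{eq:Etotal}
\mathcal E=\mathcal E_0\ \text{ on }(T_0,t_1),\qquad \mathcal E\le\mathcal E_0\ \text{ on }(t_1,\infty).
\end{equation}
Since $\ddot r\ge0$, the envelope satisfies \eqref{eq:pressure} for large $r_0$. Increasing $r_0$ again, we may assume that the open ball $\{\rho_\env(t)>0\}$ contains the supports of all other bodies for every $t\ge T_0$.

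\subsection{Removing the stress}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal P$ be the open set of points $(t,x)$ such that $\rho_\env>0$ and $t>T_0$ is not a switching time. On $\mathcal P$, the functions $\rho,\bar m,\mathcal R$ are continuous, $\rho>0$, and $\mathcal R$ is positive definite by \eqref{eq:positive}. They vanish almost everywhere outside $\mathcal P$. Cover $\mathcal P$, up to a null set, by disjoint open cubes with closures in $\mathcal P$. Apply Proposition \ref{prop:CI} in each cube and add the resulting fields. By \eqref{eq:CI} and its trace, the sums $\tilde m$ and $\tilde A$ are bounded on bounded time intervals. So they still solve the linear equations in that proposition.

Put $m=\bar m+\tilde m$. By \eqref{eq:sub} and \eqref{eq:CI}, the pair $(\rho,m)$ solves \eqref{eq:EP}, and $E(t)=\mathcal E(t)$ for almost every $t$. We take the weakly continuous representative of $m$. Choose $t_0\in(T_0,T_0+1)$ such that $E(t_0)=\mathcal E_0$ and $\dv\tilde m(t_0)=0$; almost every time will do. By \eqref{eq:Etotal} and lower semicontinuity of the kinetic energy, $E(t)\le E(t_0)$ for every $t\ge t_0$. So the solution is admissible, and (b) holds.

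\smallskip\noindent\textbf{Proof of (a)}. Let $o(1)$ denote terms that tend to $0$ as $s$, $\eps_1$ and $1/T_0$ do. At time $t_0$, the density is $o(1)$-close in $L^1\cap L^\gamma$ to $\sum_j\sigma_{M_j}(\cdot-t_0v_j)$. Hence $H[\rho(t_0)]=\sum_je(M_j)+o(1)$. Since $E(t_0)=\mathcal E_0$, it follows that
\[
\int\frac{|m|^2}{\rho}\,dx=\sum_jM_j|v_j|^2+o(1),\qquad \int\rho|V_{X^0}|^2\,dx=\sum_jM_j|v_j|^2+o(1).
\]
Take a smooth $\psi$ with $|\nabla\psi|\le C$ and $\nabla\psi=v_j$ on the support of the $j$-th star. The mass outside the stars is at most $\mu_\env$, so the $L^1$ norm of $m$ there is $o(1)$. Using $\dv\tilde m(t_0)=0$, we get
\[
\int m\cdot V_{X^0}\,dx=\int m\cdot\nabla\psi\,dx+o(1)=\int\bar m\cdot\nabla\psi\,dx+o(1)=\sum_jM_j|v_j|^2+o(1).
\]
Expanding the square in the definition of $\dist$ gives $\dist(t_0;X^0)=o(1)$. We choose $s$, $\eps_1$ and $T_0\ge1/\delta$ accordingly.

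\smallskip\noindent\textbf{Proof of (c)}. For $t\ge t_1$, the density consists of the envelope and $N$ free stars with masses $M_1-M_*,M_2+M_*,M_3,\dots,M_N$. This gives the first claim when $s$ and $\mu_\env$ are small. For the second, let $\bar R$ bound the radii of all the stars involved, and let $X$ be arbitrary. There is a sphere centered at star $1$, with radius between $\bar R$ and $(2N+2)\bar R$, that meets none of the supports of $\sigma_{M_j}(\cdot-X_j)$. Inside it, $\sum_j\sigma_{M_j}(\cdot-X_j)$ has mass $\sum_{j\in J}M_j$ for some $J$. For large $T_0$ the sphere encloses star $1$ and meets no other star of the solution. So the mass of $\rho(t)$ inside it is within $\mu_\env$ of $M_1-M_*$. By \eqref{eq:subsets}, $\dist(t;X)\ge M_*-\delta$.
\end{proof}

\begin{remark}\label{rem:exist}
If no projectile is launched, the construction works for all masses and all distinct velocities. It then gives, for every $\delta>0$, global admissible solutions that satisfy the initial hypotheses of Theorem \ref{thm:A}.
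\end{remark}

\begin{thebibliography}{99}

\bibitem{AJY} K. Abe, I.-J. Jeong and Y. Yao, \emph{Stability for multiple Lamb dipoles}, arXiv:2507.16474.

\bibitem{AB} J. F. G. Auchmuty and R. Beals, \emph{Variational solutions of some nonlinear free boundary problems}, Arch. Ration. Mech. Anal. 43 (1971).

\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. Chen and D. Yuan, \emph{Nonlinear stability and instability of finite-energy solutions of the compressible Euler--Riesz equations with general pressure laws}, arXiv:2607.26782.

\bibitem{CHWY} G.-Q. Chen, L. He, Y. Wang and D. Yuan, \emph{Global solutions of the compressible Euler--Poisson equations with large initial data of spherical symmetry}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{CVY} R. M. Chen, A. F. Vasseur and C. Yu, \emph{Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics}, Adv. Math. 393 (2021); arXiv:2103.04905.

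\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{DLS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{Der} J. Derezi\'nski, \emph{Asymptotic completeness of long-range $N$-body quantum systems}, Ann. of Math. 138 (1993).

\bibitem{GW} P. Goldreich and S. V. Weber, \emph{Homologously collapsing stellar cores}, Astrophys. J. 238 (1980).

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990).

\bibitem{HJ} M. Had\v zi\'c and J. Jang, \emph{A class of global solutions to the Euler--Poisson system}, Comm. Math. Phys. 370 (2019).

\bibitem{IK} J. H. Irving and J. G. Kirkwood, \emph{The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics}, J. Chem. Phys. 18 (1950).

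\bibitem{Jang} J. Jang, \emph{Nonlinear instability theory of Lane--Emden stars}, Comm. Pure Appl. Math. 67 (2014).

\bibitem{KMR} J. Krieger, Y. Martel and P. Rapha\"el, \emph{Two-soliton solutions to the three-dimensional gravitational Hartree equation}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{LY} E. H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987).

\bibitem{LWZ} Z. Lin, Y. Wang and H. Zhu, \emph{Nonlinear stability of non-rotating gaseous stars}, Math. Ann. 391 (2025).

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{LS} T. Luo and J. Smoller, \emph{Nonlinear dynamical stability of Newtonian rotating and non-rotating white dwarfs and rotating supermassive stars}, Comm. Math. Phys. 284 (2008).

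\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, \emph{Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations}, Duke Math. J. 133 (2006).

\bibitem{McC} R. J. McCann, \emph{Stable rotating binary stars and fluid in a tube}, Houston J. Math. 32 (2006).

\bibitem{Par} S. Parmeshwar, \emph{Global existence for the $N$ body Euler--Poisson system}, Arch. Ration. Mech. Anal. 244 (2022); arXiv:1910.08600.

\bibitem{Rein01} G. Rein, \emph{Reduction and a concentration-compactness principle for energy-Casimir functionals}, SIAM J. Math. Anal. 33 (2001).

\bibitem{Rein03} G. Rein, \emph{Non-linear stability of gaseous stars}, Arch. Ration. Mech. Anal. 168 (2003).

\bibitem{Wu} Y. Wu, \emph{Finite-time stability of two-soliton solutions of the Hartree equation with elliptic trajectories}, arXiv:2607.01806.

\end{thebibliography}

\end{document}
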